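\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{te}{Theorem}
\newtheorem{lm}{Lemma}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Non-vanishing invariants of binary forms]{On the degrees of non-vanishing invariants and of systems of parameters for binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The common zeros of the invariants of degree $k$ of the binary form of order $n$ are determined for all $k\geq 12800\,n$, and the degree lists of homogeneous systems of parameters are classified in the same range. The least degree from which the known divisibility conditions on such a list are sufficient is shown to be asymptotic to $n^2/8$ for even $n$ and to $n^2/4$ for odd $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_n$, $n\geq 3$, be the space of complex binary forms $f=\sum_{i=0}^n a_ix^{n-i}y^i$ and let $G=SL(2,\mathbb{C})$. The algebra of invariants $I_n=\mathbb{C}[V_n]^G$ is graded, and $X_n=\operatorname{Spec} I_n$ has dimension $n-2$. Write $S_f$ for the set of all $k$ such that some invariant of degree $k$ does not vanish at $f$. This is the \emph{degree monoid} of \cite{BI}. It depends only on the image of $f$ in $X_n$, so it is enough to study nonzero forms with closed orbit. A \emph{gap} of such a form is a positive multiple of $\gcd S_f$ that is not in $S_f$. Put $\supp f=\{i: a_i\neq 0\}$. We call a set $A\subseteq\{0,\ldots,n\}$ \emph{$k$-balanced} if $nk/2$ is a sum of $k$ elements of $A$, repetitions allowed, and \emph{two-sided} if $\min A<n/2<\max A$.

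By Hilbert's criterion \cite{Hi}, $S_f=\{0\}$ exactly when, in suitable coordinates, $\supp f$ is not $k$-balanced for any $k>0$. The criterion does not describe the zeros of the invariants of one given degree. That information is needed to decide which lists $d_1,\ldots,d_{n-2}$ are the degrees of a homogeneous system of parameters (hsop) of $I_n$, a problem studied by Dixmier \cite{D1}.

There is a necessary condition. Let $\beta_e$ be the dimension of the set of points of $X_n$ whose degree monoid consists of multiples of $e$. The degrees of a hsop satisfy
\begin{equation}\label{test}
\#\{i: e\mid d_i\}\geq \beta_e\quad\text{for all } e\geq 1.
\end{equation}
The numbers $\beta_e$ were found by Derksen \cite{De}. Brouwer, Draisma and Popoviciu \cite{BDP} studied the lists for $n\leq 8$ and conjectured that divisibility conditions are sufficient for every $n$ once all $d_i$ are large.

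Han \cite{Han} recently corrected the conditions of \cite{BDP} and proved the conjecture by showing that all gaps are less than $4n^3$. Let $C_n$ be the least positive integer such that \eqref{test} is sufficient whenever $\min d_i\geq C_n$. Han obtained $C_n\leq 4n^3$, and the lower bounds $n^2/8+O(n)$ for even $n$ and $n^2/12+O(n)$ for odd $n$. Thus the order of growth of $C_n$ was left open, and so was the classification of lists below this threshold.

In this paper we prove that Hilbert's criterion holds degree by degree. Every nonzero form with closed orbit can be written in coordinates in which, for all $k\geq 12800\,n$,
$$
k\in S_f\quad\Longleftrightarrow\quad \supp f \text{ is $k$-balanced}
$$
(Theorem \ref{T1}). This gives a combinatorial description of all hsop degree lists with entries at least $12800\,n$ (Theorem \ref{T2}). From it we find the exact largest gap for large $n$, and we prove that
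$$
C_n=\frac{n^2}{8}+O(n)\ \text{ for even } n,\qquad C_n=\frac{n^2}{4}+o(n^2)\ \text{ for odd } n
$$
(Theorem \ref{T3}). The constant $12800$ is not optimized. Lists with smaller entries, such as those conjectured in \cite{D1}, are not treated.

\section{Preliminaries}

We first collect the facts on covariants that we need; see \cite{GY}. A covariant of $V_N$ of \emph{degree} $e$ and \emph{order} $m$ is an equivariant polynomial map $V_N\to V_m$, homogeneous of degree $e$. Its \emph{weight} is $w=(Ne-m)/2$. Write its value at $P=\sum p_ix^{N-i}y^i$ as $H=\sum h_tx^{m-t}y^t$. Then $h_t$ is a linear combination of monomials $p_{i_1}\cdots p_{i_e}$ with $i_1+\dots+i_e=w+t$. In particular, in any coordinates,
\begin{equation}\label{nec}
k\in S_f\quad\Longrightarrow\quad\supp f\text{ is $k$-balanced}.
\end{equation}

By Roberts' theorem $h_t=D^t(h_0)/t!$, where $D$ is the derivation with $D(p_i)=(i+1)p_{i+1}$. As in \cite{Be}, we compute with the \emph{leading coefficients} $h_0$. For any $P\in V_N$, $H\in V_m$ and $j\leq\min(N,m)$, the leading coefficient of the transvectant $(P,H)_j$ is
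\begin{equation}\label{lead}
\sum_{i=0}^j(-1)^i\binom ji\binom Ni^{-1}\binom m{j-i}^{-1}p_ih_{j-i}.
\end{equation}
The $m$-th transvectant is a nondegenerate invariant pairing $\langle\cdot,\cdot\rangle$ on $V_m$, and $\langle H,y^m\rangle=h_0$.

For $2\leq j\leq N$ consider the classical protomorphs
$$
Q_j=(P,P)_j\quad (j\text{ even}),\qquad Q_j=(P,(P,P)_{j-1})_1\quad (j\text{ odd}).
$$
They have weight $j$ and degree $2$ or $3$. We write $\mathbb{N}J$ for the additive monoid generated by a set $J$.

\begin{lm}\label{L1}
Let $0\neq P\in V_N$.
\begin{enumerate}
\item[(i)] If $P$ has a root of multiplicity at least $N-b$, then every covariant of degree $e$ and weight greater than $be$ vanishes at $P$.
\item[(ii)] Suppose $p_0\neq0$ and $p_1=0$. Let $J'$ be the set of those $j$ for which $Q_j(P)$ has nonzero leading coefficient. Then $\supp P\subseteq\mathbb{N}J'$.
\item[(iii)] Suppose $N>4$, $0\leq t\leq N/4$, and $(P,P)_j=0$ for all $j>t$. Then $P$ has a root of multiplicity at least $N-t/2$.
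\end{enumerate}
\end{lm}

Part (iii) is a weak form of a result of Weyman \cite{We}.

\begin{proof}
(i) In suitable coordinates $p_i=0$ for $i>b$. Then every monomial of degree $e$ and weight greater than $be$ vanishes.

(ii) By \eqref{lead}, and by $h_1=D(h_0)$ for odd $j$, the leading coefficient of $Q_j$ is a nonzero multiple of $p_0p_j$ or of $p_0^2p_j$, plus monomials of weight $j$ in $p_0,\ldots,p_{j-1}$. So a positive $j\in\supp P$ either lies in $J'$ or is a sum of smaller elements of $\supp P$. Apply induction on $j$.

(iii) The hypothesis holds on the whole orbit closure of $P$. Suppose this closure does not contain $0$, and let $v$ be a vector of least norm in it, for an $SU(2)$-invariant Hermitian product. Then $Xv\perp v$ for all $X\in\mathfrak{sl}_2$, as in \cite{KN}. Let $\Omega$ be the Casimir operator, acting on $V_m$ by $m(m+2)$. Its mean value on $v\otimes v$ is $2N(N+2)$, since the mixed terms contribute zero. But $v\otimes v$ lies in $\bigoplus_{j\leq t}V_{2N-2j}$, where
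$$
\Omega\geq \tfrac{3N}{2}\bigl(\tfrac{3N}{2}+2\bigr)>2N(N+2).
$$
This contradiction shows that $P$ is a nullform. So we may assume that $s=\max\supp P$ is less than $N/2$. By \eqref{lead} the leading coefficient of $(P,P)_{2s}$ is a nonzero multiple of $p_s^2$. Hence $2s\leq t$, and $x^{N-s}$ divides $P$.
\end{proof}

Our invariants are built from linear factors. Let $[v,w]$ be the determinant of two linear forms. If $F(w_1,\ldots,w_n)$ is an invariant of $n$ linear forms, homogeneous of degree $k$ in each, then its \emph{symmetrization} $\sum_{\pi}F(w_{\pi(1)},\ldots,w_{\pi(n)})$ is an invariant of degree $k$ of the product $w_1\cdots w_n\in V_n$.

A nonzero form $f$ has closed orbit if and only if it is \emph{stable}, that is, all its roots have multiplicity less than $n/2$, or it is equivalent to a multiple of $(xy)^{n/2}$. For such $f$ let $\Gamma_f\subset G$ be the stabilizer of the line $\mathbb{C}f$, and define a character $\chi$ by $\gamma f=\chi(\gamma)f$. The group $\Gamma_f$ is finite or is the normalizer of a maximal torus. Its elements are semisimple, and $\chi(\Gamma_f)$ is a finite cyclic group.

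Call coordinates \emph{adapted} to $f$ if they diagonalize some $\gamma$ for which $\chi(\gamma)$ generates $\chi(\Gamma_f)$. In such coordinates there is $\lambda$ with $\chi(\gamma)=\lambda^{n-2i}$ for all $i\in\supp f$. Hence
\begin{equation}\label{adapt}
\supp f\text{ is $k$-balanced in adapted coordinates}\quad\Longrightarrow\quad\chi^k=1.
\end{equation}

The form $f=(xy)^h$, $n=2h$, is handled as in \cite{Han}. Here $\chi^k=1$ means that $hk$ is even. For $k\geq2$ take
$$
F=\prod_{i=1}^h[w_i,w_{h+i}]^{k-1}[w_i,w_{h+i+1}],\qquad w_{2h+1}:=w_{h+1}.
$$
Its brackets form a connected bipartite graph. So $F$ is nonzero at a rearrangement of $(x,\ldots,x,y,\ldots,y)$ only if the first $h$ entries are all $x$ or all $y$, and the values are then $1$ and $(-1)^{hk}$. Therefore $\chi^k=1$ implies $k\in S_f$ for $k\geq 2$.

For a stable form $f$ we use the following notation: $r\geq3$ is the number of distinct roots, $a$ is the largest multiplicity of a root, and $b=n-2a\geq1$.

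\section{Stable forms with $r\leq 16b$}

We start with a form $g=v_1\cdots v_r$ with $r\geq 3$ simple roots. Let $\chi$ be the character of $\Gamma_g$, let $\overline\Gamma$ be the image of $\Gamma_g$ in $PGL(2,\mathbb{C})$, and put $q=|\overline\Gamma|$ and $\rho=r-2$. Then
\begin{equation}\label{q}
q\leq 5r.
\end{equation}
Indeed, by the classification of finite subgroups of $PGL(2,\mathbb{C})$, at most two points of $\mathbb{P}^1$ have a stabilizer of order greater than $5$ in $\overline\Gamma$.

Define
$$
Z_2=g_{xx}g_{yy}-g_{xy}^2,\qquad Z_{j+1}=g_x\,(Z_j)_y-g_y\,(Z_j)_x .
$$
The form $Z_j$ is the value at $g$ of a covariant of degree $j$ and order $j\rho$. Let $W\subseteq V_{12\rho}$ be the span of the products $Z_{j_1}\cdots Z_{j_s}$ with $j_1+\dots+j_s=12$. Let $W^l$ be the span of the products of $l$ elements of $W$.

\begin{lm}\label{L2}
The forms $Z_2$ and $Z_3$ are nonzero, and
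$$
q\dim W^{33r}\geq 8\rho\,(25r+18).
$$
\end{lm}

\begin{proof}
Put $y=1$. Euler's identity gives
$$
Z_2=(r-1)\bigl(rgg''-(r-1)g'^2\bigr),\qquad Z_{j+1}=j\rho\, g'Z_j-rgZ_j'.
$$
So $Z_2$ does not vanish at the roots of $g$. Choose coordinates so that $\infty$ is not a root of $gZ_2$. Locally, away from the roots of $g$, put
$$
ds=-\tfrac1r\,g^{-2/r}dx,\qquad u_j=Z_j\,g^{-j\rho/r},\qquad u=u_2 .
$$
Then $s$ is a local coordinate, and
\begin{equation}\label{schw}
u_{j+1}=\frac{du_j}{ds},\qquad u\,ds^2=-\frac{r-1}{2}\,\{s,x\}\,dx^2,
\end{equation}
where $\{s,x\}=-2(g^{1/r})''/g^{1/r}$ is the Schwarzian derivative.

\emph{Base points.} Since $Z_2^6\in W$, every base point of $W$ is a zero of $Z_2$. At a zero of order $\nu$, the form $Z_j$ vanishes to order $\nu+2-j$ for $2\leq j\leq\nu+2$. We can write $12$ as a multiple of $\nu+2$ plus at most two integers from $[2,\nu+2]$. So some member of $W$ vanishes there to order at most $2\nu$. Hence the base divisor has degree at most $4\rho$, and $W$ defines a morphism $\varphi$ of $\mathbb{P}^1$ onto a projective curve of some degree $\Delta$, with $\Delta\deg\varphi\geq 8\rho$.

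\emph{The degree of $\varphi$.} We show that $\deg\varphi\leq q$. This step is the signature curve argument of Berchenko and Olver \cite{BO}. The functions $K=u_3^2/u^3$ and $L=u_4/u^2$ are ratios of members of $W$. If $K$ were constant, then by \eqref{schw} every $u_j$ would be a constant multiple of $u^{j/2}$, and $\varphi$ would be constant. So $K$ is not constant, and in particular $Z_3\neq0$. Differentiating, we get
$$
dK=(2L-3K)\frac{du}{u},\qquad u\,ds^2=\frac1K\Bigl(\frac{du}{u}\Bigr)^2 .
$$
Two points of a general fibre of $\varphi$ are related by a local biholomorphism $\tau$ with $\varphi\circ\tau=\varphi$. It preserves $K$ and $L$, hence also $du/u$ and $u\,ds^2$. So $\tau$ multiplies $u$ and $ds$ by constants, and $\{s\circ\tau,x\}=\{s,x\}$. By \eqref{schw} it also preserves $\{s,x\}\,dx^2$. The chain rule for the Schwarzian now gives $\{\tau,x\}=0$, so $\tau$ is a M\"obius map. It multiplies $dx^r/g^2$ by a constant, hence permutes the roots of $g$. Thus a general fibre lies in one $\overline\Gamma$-orbit, and $\Delta\geq 8\rho/q$.

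\emph{The dimension.} The number $\dim W^i$ is the Hilbert function of the image curve. A general hyperplane section consists of $\Delta$ distinct points, which impose at least $\min(\Delta,i+1)$ conditions on forms of degree $i$. This gives Castelnuovo's inequality
$$
\dim W^i-\dim W^{i-1}\geq\min(\Delta,i+1).
$$
The right side is at least $8\rho/q$ for each of the $25r+18$ values $8\rho-1\leq i\leq 33r$.
\end{proof}

For $k\in\mathbb{Z}$ let $V_m(k)$ be the space of forms $H\in V_m$ with $\gamma H=\chi(\gamma)^kH$ for all $\gamma\in\Gamma_g$. The value at $g$ of a covariant of degree $k$ and order $m$ lies in $V_m(k)$. The pairing $\langle\cdot,\cdot\rangle$ makes $V_m(k)$ and $V_m(-k)$ dual to each other. Moreover,
\begin{equation}\label{dim}
q\dim V_m(k)\leq m+q.
\end{equation}
Indeed, if the dimension is $c>0$, then some nonzero member vanishes at $c-1$ points chosen in distinct free $\overline\Gamma$-orbits, and so has at least $(c-1)q$ roots.

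The evaluation of covariants at a fixed form was studied for small orders in \cite{Ch}. We need a uniform surjectivity statement.

\begin{lm}\label{L3}
Let $k=796r$ and let $m\leq r(r-1)$ be even. Every element of $V_m(k)$ is the value at $g$ of a covariant of degree $k$ and order $m$.
\end{lm}

\begin{proof}
Write $m/2=rt+c$ with $0\leq c<r$, so that $0\leq t\leq (r-1)/2$. Let $Y$ be a monomial in $Z_2,Z_3$ of degree $c+2$ in the coefficients of $g$. Put
$$
E_1=g^{2r-t-c-2}\,Y\,W^{33r},\qquad E_2=g^{2r+t-2}\,Z_2\,W^{33r}.
$$
These spaces consist of values of covariants of degrees $k_1=398r-t$ and $k_2=398r+t$. Their orders $m_1,m_2$ satisfy
$$
m_2-m_1=r(2t+c)-\rho c=m,\qquad m_2\leq 396r\rho+\tfrac52r^2 .
$$

Suppose the lemma fails. Then some nonzero $\psi\in V_m(-k)$ is orthogonal to the values of all covariants of degree $k$ and order $m$. For $H_1\in E_1$ and $H_2\in E_2$, the element of $V_m$ representing the functional $\psi'\mapsto\langle\psi'H_1,H_2\rangle$ is such a value. Hence $\psi E_1\subseteq V_{m_2}(-k_2)$ is orthogonal to $E_2\subseteq V_{m_2}(k_2)$. Both spaces have dimension $\dim W^{33r}$, so $2\dim W^{33r}\leq\dim V_{m_2}(k_2)$. By Lemma \ref{L2}, \eqref{dim} and \eqref{q},
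$$
16\rho\,(25r+18)\leq 396r\rho+\tfrac52r^2+5r .
$$
This says $\frac32r^2+275r-576\leq0$, which is false for $r\geq3$.
\end{proof}

\begin{lm}\label{L4}
There is an invariant $F_0(w_1,\ldots,w_r)$, homogeneous of degree $797r-1$ in each argument, such that $F_0(v_1,\ldots,v_r)\neq0$, and $F_0(v_{\sigma(1)},\ldots,v_{\sigma(r)})=0$ for every permutation $\sigma$ of the roots that is not induced by $\Gamma_g$.
\end{lm}

\begin{proof}
Let $M$ be the space of polynomials in $w_1,\ldots,w_r$ that are homogeneous of degree $r-1$ in each $w_i$. With $k=796r$ put
$$
\Lambda=\prod_{i\neq j}[v_j,w_i]\in M,\qquad \Psi=\sum_{\gamma\in\Gamma_g}\chi(\gamma)^{-k}\,\gamma\Lambda .
$$
The term $\gamma\Lambda$ is nonzero at $(v_{\sigma(1)},\ldots,v_{\sigma(r)})$ exactly when $\gamma$ induces $\sigma$. Only $\gamma=\pm1$ induce the identity. These two terms are equal, because $k$ and $r(r-1)$ are even. So $\Psi$ has the vanishing and non-vanishing required of $F_0$.

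Now $\gamma\Psi=\chi(\gamma)^k\Psi$, and $M$ is a direct sum of modules $V_m$ with even $m\leq r(r-1)$. By Lemma \ref{L3} there is an equivariant map $\Theta\colon V_r\to M$ of degree $k$ with $\Theta(g)=\Psi$. Take
$$
F_0(w_1,\ldots,w_r)=\Theta(w_1\cdots w_r)(w_1,\ldots,w_r).\qedhere
$$
\end{proof}

We return to a stable form $f$, and $\chi$ is again the character of $\Gamma_f$. The next proof follows the scheme of \cite[Theorem 2.4]{Han}. Lemma \ref{L4} replaces the interpolation steps used there.

\begin{lm}\label{L5}
If $\chi^k=1$ and $k\geq 800\,n\max(1,r/b)$, then $k\in S_f$.
\end{lm}

\begin{proof}
Write $f=v_1\cdots v_n$ with $v_1,\ldots,v_r$ pairwise non-proportional. Let $c(i)\leq r$ be the index for which $v_i$ is proportional to $v_{c(i)}$. Take $F_0$ for $g=v_1\cdots v_r$ and put
$$
F_1=F_0(w_1,\ldots,w_r)\prod_{i<j\leq r}[w_i,w_j]\ \prod_{i>r}\ \prod_{j\leq r,\ j\neq c(i)}[w_i,w_j].
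$$
Then $F_1(v_1,\ldots,v_n)\neq0$. Suppose that $F_1(v_{\pi(1)},\ldots,v_{\pi(n)})\neq0$. The first product of brackets shows that $v_{\pi(1)},\ldots,v_{\pi(r)}$ represent all $r$ roots. The second shows that $v_{\pi(i)}$ is proportional to $v_{\pi(c(i))}$. By Lemma \ref{L4} there are $\gamma\in G$ and scalars $\lambda_i$ with
\begin{equation}\label{surv}
\gamma v_i=\lambda_iv_{\pi(i)}\qquad(1\leq i\leq n).
\end{equation}
In particular $\gamma\in\Gamma_f$ and $\chi(\gamma)=\prod\lambda_i$.

Let $\delta_i$ be the degree of $F_1$ in $w_i$. Then $\delta_i<798n\leq k$, and
$$
\delta:=\sum\delta_i\leq 797r^2+2nr\leq bk .
$$
The number $\delta$ is even because $F_1$ is an invariant, and $nk$ is even because $\chi(-1)^k=1$. Put $2T=nk-\delta$. Make a list of length $2T$ containing each index $i$ exactly $k-\delta_i$ times, with indices of equal $c(i)$ adjacent. Each such block has length at most $ak\leq T$. So the entries in positions $j$ and $j+T$ belong to different roots.

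Multiply $F_1$ by the $T$ brackets given by these pairs. The product $F$ has degree $k$ in each argument and is nonzero at $(v_1,\ldots,v_n)$. If it is nonzero at $(v_{\pi(1)},\ldots,v_{\pi(n)})$, then \eqref{surv} and $\chi^k=1$ show that the two values are equal. Hence the symmetrization of $F$ does not vanish at $f$.
\end{proof}

For $r\leq16b$ the lemma applies to all $k\geq12800\,n$ with $\chi^k=1$.

\section{Stable forms with $r>16b$}

Put $N=n-a=a+b$. Choose coordinates in which
\begin{equation}\label{norm}
f=y^aP,\qquad P=\sum_{i=0}^Np_ix^{N-i}y^i,\qquad p_0\neq0,\quad p_1=0 .
\end{equation}
The last condition is obtained by a substitution $x\mapsto x+ty$. Let $J=\supp P\setminus\{0\}\subseteq\{2,\ldots,N\}$. Since $nk/2=ak+bk/2$,
\begin{equation}\label{bal}
\supp f\text{ is $k$-balanced}\quad\Longrightarrow\quad bk/2\in\mathbb{N}J .
\end{equation}
Particular cases of this obstruction give the lower bounds in \cite{Han}. We show that there is no other obstruction.

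\begin{lm}\label{L6}
If $r>16b$, $k\geq13n$ and $bk/2\in\mathbb{N}J$, then $k\in S_f$.
\end{lm}

\begin{proof}
The form $P$ has $r-1\geq16b$ distinct roots. So $N\geq 16b$, and no root of $P$ has multiplicity at least $N-2b$. By Lemma \ref{L1}(iii), $H=(P,P)_j\neq0$ for some $j>4b$. Let $y^\nu$ be the exact power of $y$ dividing $H$, so that $\nu\leq 2N-2j$. By \eqref{lead} the covariant
$$
\Phi=(P^2,(P,P)_j)_\nu
$$
has nonzero leading coefficient at $P$. It has degree $4$ and weight $w_1=j+\nu$, where $4b<w_1\leq2N$.

Put $w=bk/2$. By Lemma \ref{L1}(ii), $w$ is a sum of elements of $J'$. Among any $w_1$ integers, some nonempty subfamily has sum divisible by $w_1$. Removing such subfamilies repeatedly, we obtain
$$
w=lw_1+j_1+\dots+j_s,\qquad l\geq0,\quad s<w_1,\quad j_1,\ldots,j_s\in J' .
$$
The covariant $\Phi^lQ_{j_1}\cdots Q_{j_s}$ has weight $w$ and degree at most
$$
4l+3s<k/2+6n\leq k-a .
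$$
Multiply it by a power of the form itself to get a covariant $Q$ of degree exactly $k-a$. The order of $Q$ is $N(k-a)-bk=a(k-N)$, and $Q(P)$ has nonzero leading coefficient.

If $l=0$ and all $j_i\leq3b$, then $w<6bn$, contrary to $k\geq13n$. So one of the factors $\Phi,Q_{j_i}$ of $Q$ has weight greater than $b$ times its degree. By Lemma \ref{L1}(i), $Q$ vanishes on every form in $V_N$ with a root of multiplicity at least $N-b=a$.

For $R\in V_a$ and $\widetilde P\in V_N$ put
$$
B(R,\widetilde P)=\operatorname{Res}(R,\widetilde P)\,\bigl\langle Q(\widetilde P),R^{k-N}\bigr\rangle .
$$
This is a joint invariant of degree $k$ in each of the two forms. Hence
$$
\sum_{E\subset\{1,\ldots,n\},\ |E|=a}B\Bigl(\prod_{i\in E}v_i,\ \prod_{i\notin E}v_i\Bigr)
$$
is an invariant of degree $k$ of the product $v_1\cdots v_n$ of $n$ linear forms. Evaluate it at $f$. The resultant vanishes unless all $a$ factors $y$ lie in the same argument. If they lie in the second argument, then $Q$ vanishes. The only remaining term is $B(y^a,P)$. It is nonzero, since $p_0\neq 0$ and the pairing with $y^{a(k-N)}$ is the leading coefficient of $Q(P)$.
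\end{proof}

All closed orbits are now covered. For multiples of $(xy)^{n/2}$, and for stable forms with $r\leq16b$, take adapted coordinates and combine \eqref{nec} and \eqref{adapt} with the end of Section 2 or with Lemma \ref{L5}. For $r>16b$ take the coordinates \eqref{norm} and combine \eqref{nec}, \eqref{bal} and Lemma \ref{L6}. This proves our first result.

\begin{te}\label{T1}
Let $f\in V_n$ be a nonzero form with closed orbit. There is $\gamma\in G$ such that, for every $k\geq12800\,n$, some invariant of degree $k$ is nonzero at $f$ if and only if $\supp(\gamma f)$ is $k$-balanced.
\end{te}

\section{Degrees of systems of parameters}

Fix a list $d_1,\ldots,d_{n-2}$. For $I\subseteq\{1,\ldots,n-2\}$ let $Z_I\subseteq X_n$ be the common zero set of all invariants of the degrees $d_i$, $i\in I$. We use Dixmier's criterion (\cite[Lemmas 5.1, 5.2]{D1}; see also \cite[Theorem 1.1]{Han}): the list is that of a hsop if and only if
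\begin{equation}\label{crit}
\dim Z_I\leq n-2-|I|\quad\text{for every nonempty } I .
\end{equation}
Let $V_A$ be the space of forms with support in $A$. If $A$ is two-sided, the diagonal torus acts nontrivially on $V_A$, so the image of $V_A$ in $X_n$ has dimension at most $|A|-1$.

\begin{lm}\label{L7}
Let $A$ be two-sided. If $A$ is not $k$-balanced for some $k\geq2n$ with $nk$ even, then the image of $V_A$ in $X_n$ has dimension $|A|-1$.
\end{lm}

\begin{proof}
The set $A$ is not an interval, since a two-sided interval is $k$-balanced. Nor does it contain $0,i,i+1,n$ for any $i$. Otherwise write $nk/2=n\lfloor k/2\rfloor+t$ with $0\leq t<n$, and take $t$ summands $i+1$, then $n-t$ summands $i$, then $\lfloor k/2\rfloor-i$ summands $n$, and complete with zeros.

A general $f\in V_A$ is stable, since its roots other than $0$ and $\infty$ are simple. So its fibre over $X_n$ is its orbit. It is therefore enough to show that $(\alpha y\partial_x+\alpha' x\partial_y)f\in V_A$ implies $\alpha=\alpha'=0$; then the orbit meets $V_A$ in dimension one at $f$. The condition reads
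$$
\alpha(n-i+1)a_{i-1}+\alpha'(i+1)a_{i+1}=0\qquad(0\leq i\leq n,\ i\notin A),
$$
where $a_{-1}=a_{n+1}=0$. If exactly one of $\alpha,\alpha'$ is nonzero, then $A$ is an interval, which was excluded. If both are nonzero, then $0,n\in A$, and no two consecutive indices are missing from $A$. By the first paragraph $A=\{0,2,4,\ldots,n\}$. The equations for $i=1,3$ then give $2na_0a_4=(n-2)a_2^2$, which is false for general $f$.
\end{proof}

\begin{te}\label{T2}
Integers $d_1,\ldots,d_{n-2}\geq12800\,n$ are the degrees of a hsop of $I_n$ if and only if every two-sided set $A\subseteq\{0,\ldots,n\}$ is $d_i$-balanced for at least $\min(|A|-1,\,n-2)$ indices $i$.
\end{te}

\begin{proof}
Suppose a hsop exists. Then all $nd_i$ are even. Let $A$ be two-sided, and let $I$ be the set of $i$ for which $A$ is not $d_i$-balanced. If $I$ is empty there is nothing to prove. Otherwise the image of $V_A$ lies in $Z_I$ by \eqref{nec}, and Lemma \ref{L7} with \eqref{crit} gives $|A|-1\leq n-2-|I|$.

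Conversely, assume the condition and let $I$ be nonempty. By Theorem \ref{T1}, a nonzero point of $Z_I$ is represented by a form whose support $A$ is not $d_i$-balanced for any $i\in I$. Then $n/2\notin A$. The form is not a nullform, so $A$ is two-sided. The condition gives $|A|-1\leq n-2-|I|$. Thus $Z_I\setminus\{0\}$ is covered by finitely many sets of dimension at most $n-2-|I|$, and \eqref{crit} holds.
\end{proof}

We turn to the threshold $C_n$. Put $h=\lfloor n/2\rfloor$ and
$$
m_n=\frac{(n+4)^2}{8}\quad(n\text{ even}),\qquad m_n=\frac{(n+1)^2}{4}\quad(n\text{ odd}).
$$
Assume $n\geq102400$, so that $m_n\geq12800\,n$. We need two known facts.

The first is the value of $\beta_e$, see \cite{De} and \cite[Proposition 2.1]{Han}. For odd $n$ we have $\beta_1=\beta_2=n-2$, $\beta_{2t}=\lfloor(n-1)/t\rfloor$ for $t>1$, and $\beta_e=\beta_{2e}$ for odd $e$. For even $n$ and $t>1$ we have $\beta_t\geq\lfloor(n-1)/t\rfloor$, except that $\beta_t=\lfloor(n-1)/t\rfloor-1$ when $4\mid n$ and $t>2$ is an even divisor of $n-2$.

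The second follows from Dixmier's bound for the Frobenius number \cite{D2}. If $J\subseteq\{1,\ldots,N\}$, $|J|\geq2$ and $\gcd J=c$, then $\mathbb{N}J$ contains every multiple of $c$ that is at least $N^2/(c(|J|-1))$.

\medskip
\emph{Large gaps.} Let $f$ have a gap $k\geq m_n$. By Sections 2 and 3, $f$ is stable and $r>16b$. By Section 4, for $k'\geq13n$,
\begin{equation}\label{mon}
k'\in S_f\quad\Longleftrightarrow\quad bk'/2\in\mathbb{N}J .
\end{equation}
So $bk/2$ is a multiple of $c=\gcd J$ that is not in $\mathbb{N}J$. Hence $|J|\geq2$, and since $N=(n+b)/2$,
$$
m_n\leq k<\frac{(n+b)^2}{2bc\,(|J|-1)} .
$$
The function $(n+b)^2/b$ decreases for $0<b<n$, and $b\equiv n\pmod 2$. The inequality therefore forces $b=1$ for odd $n$, $b=2$ for even $n$, and $c(|J|-1)=1$. In both cases $N=h+1$, and
\begin{equation}\label{pair}
J=\{p,p'\},\qquad 2\leq p<p'\leq h+1,\qquad\gcd(p,p')=1 .
\end{equation}
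The largest integer outside $\mathbb{N}J$ is $pp'-p-p'\leq h^2-h-1$. Equality holds for
$$
f=y^{n-h-1}(x^{h+1}+xy^h+\lambda y^{h+1})
$$
with general $\lambda$, and this form is stable with $r=h+2>16b$. So the largest gap is $h^2-h-1$ for even $n$ and $2(h^2-h-1)$ for odd $n$.

\medskip
\emph{The upper bound for $C_n$.} Let a list satisfy \eqref{test} and $\min d_i\geq m_n$. We claim that if $f$ has a gap at least $m_n$, then $S_f$ contains at least two entries of the list. We use \eqref{mon} and \eqref{pair}.

If $n$ is odd, then $p\leq h$ and $\beta_{2p}\geq2$, which proves the claim. Let $n$ be even. Then $\beta_t\geq2$ for $2\leq t\leq h-1$. Indeed, in the exceptional case $h-1$ is odd, so $t\neq h-1$ and $t\leq(n-2)/3$. This proves the claim if $p\leq h-1$. Otherwise $J=\{h,h+1\}$. Two entries have the form $t(h-1)$, and $t>(h+1)/2$ because they are at least $m_n$. If $t\leq h$, then
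$$
t(h-1)=(2t-h-1)h+(h-t)(h+1)\in\mathbb{N}J .
$$
If $t>h$, then $t(h-1)>h^2-h-1$, so again $t(h-1)\in\mathbb{N}J$. The claim follows.

Now take a nonzero point of $Z_I$, represented by $f$ with closed orbit. If $f$ has no gap at least $m_n$, then $e=\gcd S_f$ divides no $d_i$ with $i\in I$. The point then lies in a set of dimension $\beta_e$, and $\beta_e\leq n-2-|I|$ by \eqref{test}. Otherwise it lies in the image of a space $V_A$ with $A$ two-sided and $|A|=3$. This image has dimension at most $2$, and $2\leq n-2-|I|$ by the claim. Only finitely many sets occur, so \eqref{crit} holds. Thus $C_n\leq\lceil m_n\rceil$.

\medskip
\emph{The lower bound for $C_n$.} For even $n$, \cite[Theorem 2.9]{Han} gives
$$
C_n>h^2-h-1-\lfloor h/2\rfloor(h+1)\geq \frac{n^2}{8}-\frac{3n}{4}-1 .
$$

For odd $n$ we modify the construction in that theorem, replacing three consecutive generators by a progression with a highly divisible difference. Fix $0<\varepsilon<1/10$ and put $M=\lceil1/\varepsilon\rceil$ and $\delta=(2M^2)!$. Let $h$ be large in terms of $\varepsilon$. Choose $p\equiv1\pmod\delta$ with $h-3\delta<p\leq h-2\delta$, and put
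$$
J=\{p,\ p+\delta,\ p+2\delta\}.
$$
For $2\leq t\leq2h/3$ consider the lattice
$$
L_t=\{(u,i)\in\mathbb{Z}^2: t\mid up+i\delta\}.
$$
It has index $t$, since $\gcd(p,\delta)=1$.

We claim that every point of $\mathbb{R}^2$ is within distance $\varepsilon h$ of $L_t$. For $t\leq\varepsilon h$ this follows from $t\mathbb{Z}^2\subseteq L_t$. Let $t>\varepsilon h$, and suppose that $L_t$ has a nonzero vector $(u,i)$ of length at most $M$, with $u\geq0$. Since $t>M\delta$, we have $u\geq 1$. Then $up+i\delta=ct$ with $1\leq c\leq2M^2$. So $c$ divides $\delta$ and is prime to $p$, whence $c\mid u$. This gives $t\geq p-M\delta>2h/3$, a contradiction. Therefore the length $\lambda$ of a shortest nonzero vector of $L_t$ exceeds $M$. Also $\lambda\leq\sqrt{2t}$ by Minkowski's theorem. The lattice lines parallel to this vector are $t/\lambda$ apart, so every point is within $(\lambda+t/\lambda)/2\leq\varepsilon h$ of $L_t$.

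Take $(u,i)\in L_t$ within $\varepsilon h$ of $(p/2-3\varepsilon h,\ p-2\varepsilon h)$, and put $w_t=up+i\delta$. Then
$$
t\mid w_t,\qquad 0\leq2u<i<p,\qquad w_t\geq p\,(p/2-4\varepsilon h).
$$
The elements of $\mathbb{N}J$ are the numbers $u'p+i'\delta$ with $0\leq i'\leq2u'$. If $w_t$ had this form, then $i'\equiv i\pmod p$, so $i'\geq i$ and $u'\leq u$. This contradicts $2u<i$. Hence $w_t\notin\mathbb{N}J$.

Let $s=\lfloor2h/3\rfloor$. Form a list from two copies of $2\cdot n!$ and three copies of $2w_t$ for each $t=2,\ldots,s$. It has $3s-1\leq n-2$ entries; complete it with copies of $2w_2$. All entries are even. For $2\leq t\leq n-1$, the number of entries divisible by $2t$ is at least
$$
2+3\lfloor s/t\rfloor\geq\lfloor2h/t\rfloor=\beta_{2t}.
$$
So \eqref{test} holds. But the two-sided set $A=\{h\}\cup(h+J)$ has four elements, and it is $k$-balanced only if $k/2\in\mathbb{N}J$. Thus it is balanced for at most two entries. By Theorem \ref{T2} the list is not that of a hsop, and
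$$
C_n>p\,(p-8\varepsilon h)=(1-8\varepsilon+o(1))\,\frac{n^2}{4}.
$$
Since $\varepsilon$ is arbitrary, we have proved the following.

\begin{te}\label{T3}
Let $n\geq102400$ and $h=\lfloor n/2\rfloor$.
\begin{enumerate}
\item[(i)] If $n$ is even, the largest gap of a form in $V_n$ is $h^2-h-1$, and
$$
\frac{n^2}{8}-\frac{3n}{4}-1<C_n\leq\Bigl\lceil\frac{(n+4)^2}{8}\Bigr\rceil .
$$
\item[(ii)] If $n$ is odd, the largest gap of a form in $V_n$ is $2(h^2-h-1)$, and $C_n\leq(n+1)^2/4$. Moreover, $C_n/n^2\to1/4$ as $n\to\infty$ through odd values.
\end{enumerate}
\end{te}

\section{Appendix}

The table compares Theorem \ref{T3} with the bounds of \cite{Han}.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l||c|c|c|}
\hline
 & \text{lower bound in \cite{Han}} & \text{upper bound in \cite{Han}} & \text{Theorem \ref{T3}}\\
\hline\hline
C_n,\ n\text{ even} & n^2/8+O(n) & 4n^3 & n^2/8+O(n)\\
\hline
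C_n,\ n\text{ odd} & n^2/12+O(n) & 4n^3 & n^2/4+o(n^2)\\
\hline
\end{array}
$$

\end{document}
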